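\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{The Vlasov-Euler system with drag in the Yudovich class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider inertial particles coupled by friction to a two-dimensional incompressible perfect fluid. The friction puts a derivative of the particle distribution into the vorticity equation, which obstructs Yudovich's theory. We prove local existence, u\-nique\-ness and stability for arbitrary bounded vorticity and Lipschitz particle distributions with bounded velocities. On an initial time interval, the solutions are the vanishing viscosity limits of the Vlasov-Navier-Stokes system. For a distribution of small size $\kappa$, this interval has length at least $c\sqrt{\log(1/\kappa)}$. The Lipschitz norm cannot be replaced by any H\"older norm.
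\end{abstract}

\section{Introduction}
\noindent Our subject is the Cauchy problem for a cloud of inertial particles immersed in a planar perfect fluid. On the torus $\IT^2=\IR^2/(2\pi\IZ)^2$, the equations read
\begin{align}
&\partial_t u+u\cdot\nabla u+\nabla P=F,\qquad \dv u=0,\label{Euler}\\
&\partial_t f+v\cdot\nabla_x f+\dv_v\bigl((u-v)f\bigr)=0,\label{Vlasov}
\end{align}
where
\begin{equation}\label{drag}
F(t,x)=\int \bigl(v-u(t,x)\bigr)f(t,x,v)\,\dd v
\end{equation}
is the Brinkman force. The unknowns are the fluid velocity $u$, the pressure $P$ and the density $f\geq0$ of particles with position $x\in\IT^2$ and velocity $v\in\IR^2$. Each particle is dragged towards the local fluid velocity, and $F$ is the reaction on the fluid. We write $x\wedge y=x_1y_2-x_2y_1$ and $\rho=\int f\,\dd v$. The vorticity $\omega=\curl u$ then solves
\begin{equation}\label{vorticity}
\partial_t\omega+u\cdot\nabla\omega=\curl F=\int\nabla_xf\wedge(v-u)\,\dd v-\rho\,\omega .
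\end{equation}

\noindent\textbf{Fluid-kinetic models of sprays.} The Cauchy theory of such systems is most complete when the fluid is viscous. Adding $\nu\Delta u$ to the right hand side of \eqref{Euler} gives the Vlasov-Navier-Stokes system. It has global weak solutions (Boudin, Desvillettes, Grandmont and Moussa, 2009 \cite{BDGM}), and these are unique in two dimensions (Han-Kwan, Miot, Moussa and Moyano, 2020 \cite{HMMM}). For inviscid fluids, Baranger and Desvillettes (2006) construct local classical solutions in the compressible case \cite{BD}. Carrillo, Duan and Moussa (2011) obtain global classical solutions near equilibrium in the incompressible case, when the particles also diffuse in velocity \cite{CDM}. In these inviscid results the fluid velocity is Lipschitz continuous.\\

\noindent\textbf{Results for bounded vorticity.} Without particles, Yudovich (1963) proved existence and uniqueness for all $\omega_0\in L^\infty$ \cite{Yudovich}. His class contains vortex patches of arbitrary shape, whose velocity is in general only log-Lipschitz. Moussa and Sueur (2013) develop a theory of this kind for sprays with a gyroscopic force in place of the drag \cite{MS}. In their model the vorticity of the fluid is still purely transported.

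The picture changes once the vorticity equation has a source involving the gradient of a transported quantity. The standard example is the inviscid Boussinesq system. It can be solved for Yudovich data if the temperature diffuses \cite{DP}, and without diffusion for patches with additional structure \cite{HH}. For general bounded vorticity it is ill-posed (Elgindi and Masmoudi, 2020 \cite{EM}).

Equation \eqref{vorticity} has a source of this type, and there is no diffusion. To our knowledge, neither existence nor uniqueness has been known for (\ref{Euler}--\ref{drag}) with merely bounded vorticity, even for smooth $f_0$ and short times. We prove both, together with vorticity bounds for the Vlasov-Navier-Stokes system that are uniform in the viscosity.\\

\noindent\textbf{The missing derivative.} A direct estimate of \eqref{vorticity} asks for $\nabla f\in L^\infty$. This in turn asks for $\nabla u\in L^\infty$, which does not follow from $\omega\in L^\infty$. Our way out rests on the fact that inertial particles slip through the fluid. Along the trajectory of a particle, the derivative of $u$ in the direction of the \emph{slip velocity} $w=v-u$ is essentially a total time derivative. In the plane, one directional derivative, the divergence and the curl determine the whole matrix $\nabla u$. The unbounded part of $\nabla u$ therefore averages out, except when $w$ is close to zero. That exception has codimension two in phase space, whereas the particles that meet a given fluid element form a set of codimension one. Few of these particles can thus be exceptional, and the source in \eqref{vorticity} turns out to be integrable along \emph{every} fluid trajectory.\\

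\noindent\textbf{Relation to earlier methods, open problems.} Exchanging a spatial derivative for derivatives along two transversal evolutions goes back to Glassey and Strauss (1986) for the Vlasov-Maxwell system \cite{GS}. There, transversality holds because particles are slower than light. Here it fails on the set $w=0$. A gain of regularity from integrating a rough force along Newtonian trajectories was exploited by Champagnat and Jabin (2010), for almost every initial condition \cite{CJ}. We also use the device of Lazarovici \cite{Lazarovici} and Lazarovici and Pickl \cite{LP}, developed further by Iacobelli \cite{Iacobelli}, of giving positions a larger weight than velocities in a Gronwall estimate. It keeps the H\"older exponent of the particle flow close to one for all times. The last step of the uniqueness proof is Yudovich's.

Our results are local in time. We do not decide whether the vorticity of these solutions can blow up, and we do not treat domains with a boundary.

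\section{The spray model}

Throughout the paper, the initial data are assumed to satisfy:
\begin{enumerate}[i)]
\item $\dv u_0=0$ and $\omega_0=\curl u_0\in L^\infty(\IT^2)$.
\item $f_0\geq0$, and $f_0(x,v)=0$ for $|v|\geq R$.
\item $\kappa:=\|f_0\|_\infty+\|\nabla_{x,v}f_0\|_\infty<\infty$.
\end{enumerate}
We measure the size of a divergence-free field by
\begin{equation*}
\cN(u):=\Bigl|\int u\,\dd x\Bigr|+\|\curl u\|_\infty .
\end{equation*}
By the Biot-Savart law, $\cN(u)$ controls $\|u\|_\infty$.

Most estimates involve an a priori bound $A\geq1$ and a time interval $[0,T]$. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $A$ and on fixed exponents. The letter $K$ stands for any quantity of the form
\begin{equation*}
K=Ce^{CT^2}.
\end{equation*}
All of these may change from line to line. We write $\nabla u$ for the matrix $(\partial_ju_i)_{ij}$.

\subsection{Solutions with bounded vorticity}

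\begin{Definition}
A \emph{Yudovich solution} on $[0,T]$ is a distributional solution $(u,f)$ of (\ref{Euler}--\ref{drag}) with the following properties: $u$ is continuous, $\omega$ is bounded, and $f\geq0$ is bounded, weakly continuous in time and zero for all sufficiently large $|v|$.
\end{Definition}

Fix a smooth probability density $\varphi$ supported in the unit disc. For $0<r\leq1$ put
\begin{equation*}
\varphi_r=r^{-2}\varphi(\cdot/r),\qquad g^r=\varphi_r*_xg,\qquad L_r=1+\log(1/r).
\end{equation*}
The following bounds are classical, see e.g.\ \cite[Ch.~8]{MB}.

\begin{Lemma}\label{Lemma:field}
Let $\dv u=0$ and $|u|,|\curl u|\leq A$. Then $\|\nabla u\|_p\leq Cp$ for $2\leq p<\infty$, and
\begin{equation}\label{loglip}
\begin{gathered}
\|\nabla u^r\|_\infty\leq CL_r,\qquad \|u-u^r\|_\infty\leq CrL_r,\\
|u(x)-u(y)|\leq CL_r\bigl(|x-y|+r\bigr).
\end{gathered}
\end{equation}
\end{Lemma}
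\begin{proof}
The $L^p$ bound is the Calder\'on-Zygmund inequality. H\"older's inequality gives $\|\nabla u^r\|_\infty\leq Cr^{-2/p}p$, and we take $p=1+L_r$. The same argument bounds $\partial_ru^r(x)=-\int\varphi(y)\nabla u(x-ry)y\,\dd y$ by $CL_r$. Integrating in $r$ gives the second estimate in \eqref{loglip}, and the third follows from the first two.
\end{proof}

Suppose that such a field solves $\partial_tu+u\cdot\nabla u+\nabla P=\nu\Delta u+G$ with $\nu\geq0$. In terms of the Leray projector $\Pi=\mathrm{Id}-\nabla\Delta^{-1}\dv$, we have
\begin{equation}\label{pressure}
G-\nabla P=\Pi G+(\mathrm{Id}-\Pi)(u\cdot\nabla u)=\Pi G+\nabla\Delta^{-1}\tr\bigl((\nabla u)^2\bigr).
\end{equation}
The last term is bounded in $W^{1,4}\subset C^{1/2}$, and $\Pi$ is bounded on $C^{1/2}$. Hence
\begin{equation}\label{acceleration}
\|G-\nabla P\|_{C^{1/2}}\leq C\bigl(1+\|G\|_{C^{1/2}}\bigr).
\end{equation}

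\subsection{Particle trajectories}

Let $u$ be continuous and satisfy the hypotheses of Lemma \ref{Lemma:field} at every time. By Osgood's criterion, the equations
\begin{equation}\label{chareq}
\begin{cases}\dot X=V\\ \dot V=u(t,X)-V\end{cases}
\end{equation}
have a unique flow. We denote by $Z_{s,t}(z)$ the state at time $s$ of the trajectory that passes through $z=(x,v)$ at time $t$. The vector field has divergence $-2$. By the superposition principle \cite[Thm.~8.2.1]{AGS}, the only solution of \eqref{Vlasov} in our class is thus
\begin{equation}\label{transport}
f(t,z)=e^{2t}f_0\bigl(Z_{0,t}(z)\bigr).
\end{equation}
The set $\{|v|\leq A\}$ is invariant forward in time. In particular, the velocity support of $f(t)$ has radius at most $\max\{R,\sup_{s\leq t}\|u(s)\|_\infty\}$. For a Yudovich solution we have $\frac{\dd}{\dd t}\int u=\int F$, and the mass of $f$ is conserved. Gronwall's lemma therefore shows that, on a finite time interval, a bound on $\omega$ implies a bound on $\cN(u)$.

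\subsection{The regularized system}\label{Sec:reg}

We set up the approximation so that it can also be used to continue a solution. Suppose that a Yudovich solution $(u,f)$ is given on $[0,t_0]$. For $t_0=0$ this just means the initial data. For $0<\varepsilon\leq1$ put $u_\varepsilon=\varphi_\varepsilon*u$ on $[0,t_0]$, and for $t>t_0$ solve
\begin{equation}\label{regularized}
\partial_tu_\varepsilon+u_\varepsilon\cdot\nabla u_\varepsilon+\nabla P_\varepsilon=\nu\Delta u_\varepsilon+\varphi_\varepsilon*F_\varepsilon(t-\varepsilon),\qquad\dv u_\varepsilon=0.
\end{equation}
Here $F_\varepsilon=\int(v-u_\varepsilon)f_\varepsilon\,\dd v$ for $t\geq0$, and $F_\varepsilon=0$ for $t<0$. The function $f_\varepsilon$ solves \eqref{Vlasov} with the field $u_\varepsilon$, starting at time $0$ from a mollification of $f_0$ at scale $\varepsilon$. We take $\nu=0$, except in Section \ref{Sec:viscous}, where $0<\nu\leq1$ and $t_0=0$.

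Because of the delay, the force on each time interval of length $\varepsilon$ is already known, and it is smooth in $x$. Global regularity for the two-dimensional Euler and Navier-Stokes equations \cite{MB} thus yields a global solution. The field $u_\varepsilon$ is \emph{regular}, by which we mean continuous and piecewise $C^1$ in time with values in $C^k(\IT^2)$, for every $k$.

\section{Statement of the results}

The central estimate concerns the linear equation \eqref{Vlasov}. It involves the following classes of fields and curves.

\begin{Definition}\label{Def:admissible}
A continuous divergence-free field $u$ on $[0,T]\times\IT^2$ is \emph{$A$-admissible} if $|u|,|\curl u|\leq A$ and if its acceleration $a=\partial_tu+u\cdot\nabla u$ satisfies $\|a(t)\|_{C^{1/2}}\leq A$ for almost every $t$.

An \emph{$A$-path} is a solution, backward in time, of
\begin{equation}\label{path}
Y(t)=y-\int_t^Tb\bigl(s,Y(s)\bigr)\,\dd s+\sqrt{2\nu}\;W(T-t),\qquad0\leq t\leq T,
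\end{equation}
where $y\in\IT^2$, $\|b\|_{C^{1/2}([0,T]\times\IT^2)}\leq A$, $0\leq\nu\leq1$, and $W$ is a planar Brownian motion.
\end{Definition}

\noindent The noise is needed only for the inviscid limit. For $\nu=0$, a path is an integral curve of $b$.

\begin{Proposition}[Trace estimate]\label{Prop:trace}
Let $u$ be regular and $A$-admissible on $[0,T]$. Let $f$ solve \eqref{Vlasov} with a smooth datum $f_0$, and suppose $R\leq A$. Then every $A$-path satisfies
\begin{equation}\label{trace}
\IE\int_0^T\!\!\int\bigl|\nabla_{x,v}f\bigl(t,Y(t),v\bigr)\bigr|^2\,\dd v\,\dd t\leq Ce^{CT^2}\kappa^2,
\end{equation}
with a constant $C$ that depends only on $A$.
\end{Proposition}

\begin{Theorem}[Well-posedness]\label{Thm:main}
Let $(u_0,f_0)$ satisfy i)--iii).
\begin{enumerate}[1)]
\item The system (\ref{Euler}--\ref{drag}) has a unique maximal Yudovich solution, defined on an interval $[0,T^*)$ with $T^*>0$. If $T^*<\infty$, then $\sup_{t<T^*}\|\omega(t)\|_\infty=\infty$.
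\item Let $T<T^*$, and let $(\bar u,\bar f)$ be any Yudovich solution on $[0,T]$ with $\delta:=\|\bar u_0-u_0\|_2+\|\bar f_0-f_0\|_2\leq1$. Then
\begin{equation}\label{stability}
\|\bar u(t)-u(t)\|_2+\|\bar f(t)-f(t)\|_2\leq C\,\delta^{\exp(-Ct)},\qquad0\leq t\leq T.
\end{equation}
Here $C$ depends on $T$, $\kappa$, $\|\bar f_0\|_\infty$, the velocity supports, and bounds on $\cN(u)$ and $\cN(\bar u)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Lifespan and inviscid limit]\label{Thm:viscous}
Let $(u_0,f_0)$ satisfy i)--iii). There is a time $0<T_0<T^*$, depending only on $\cN(u_0)$, $R$ and $\kappa$, with the following properties.
\begin{enumerate}[1)]
\item $T_0\geq c\sqrt{\log(1/\kappa)}$ for $0<\kappa\leq\kappa_0$, where $c,\kappa_0>0$ depend only on $\cN(u_0)$ and $R$.
\item For $0<\nu\leq1$, the Vlasov-Navier-Stokes system with data $(u_0,f_0)$ has a solution $(u_\nu,f_\nu)$ on $[0,T_0]$ with $\cN(u_\nu(t))\leq\cN(u_0)+1$.
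\item As $\nu\to0$, $(u_\nu,f_\nu)$ converges to $(u,f)$ uniformly in $t\in[0,T_0]$, $x$ and $v$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[H\"older distributions]\label{Thm:Holder}
Let $0<\alpha<1$, $A\geq1$ and $\delta>0$. There is a smooth $f_0\geq0$, supported in $\{|v|\leq1\}$ and with $\|f_0\|_{C^\alpha}\leq\delta$, such that the solution with $u_0=0$ satisfies $\|\omega(t)\|_\infty>A$ at some time $t\leq\delta$.
\end{Theorem}

\begin{Remark}\mbox{}
\begin{enumerate}
\item No smallness is assumed in Theorem \ref{Thm:main}, and the particles may overlap the singularities of $\omega_0$ in any way. The datum $\bar f_0$ in \eqref{stability} only has to be bounded.
\item We do not claim that $f(t)$ is Lipschitz for $t>0$. The estimate \eqref{trace} takes the place of this property.
\item By the uniqueness theorem of \cite{HMMM}, $(u_\nu,f_\nu)$ is the usual finite energy solution of the viscous system.
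\end{enumerate}
\end{Remark}

\subsection{Sketch of the proof}
\begin{enumerate}
\item A Gronwall estimate with weighted positions shows that the particle flow is H\"older continuous with every exponent below one. The drag force and the fluid acceleration are therefore bounded in $C^{1/2}$ as long as the vorticity is bounded.
\item On a time interval where a particle slips with speed at least $\eta$, the average of $\nabla u$ along its trajectory is of order $1+\log(1/\eta)$. The derivative of the flow is then bounded by the time average of a small negative power of $|w|$.
\item At a fixed time, the set $\{|w|\leq\eta\}$ is covered by about $\eta^{-2}$ balls of radius about $\eta$. Each ball has a velocity cross-section of area about $\eta^2$, and it meets a given path only briefly unless it moves along with it. Hence small negative powers of $|w|$ are integrable over the particles that meet the path. This proves \eqref{trace}.
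\item Applied to fluid trajectories, \eqref{trace} closes the estimate for $\|\omega\|_\infty$. It also controls the term $(\bar u-u)\cdot\nabla_vf$ in the equation for the difference of two solutions, provided that $\bar u-u$ is measured by its maximum along fluid trajectories.
\end{enumerate}

\section{A Gronwall argument along inertial trajectories}

We begin with the regularity of admissible fields. The commutator estimate used here is that of Constantin, E and Titi \cite{CET}.

\begin{Lemma}\label{Lemma:admissible}
Let $u$ be $A$-admissible and $0<r\leq1$. Then:
\begin{enumerate}[i)]
\item $u^r$ is $C$-admissible.
\item $|(\partial_t+u\cdot\nabla)(u-u^r)|\leq Cr^{1/2}$.
\item $\|u\|_{C^{3/4}([0,T]\times\IT^2)}\leq C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\Sigma=(u\otimes u)^r-u^r\otimes u^r$, so that
\begin{equation}\label{Reynolds}
\partial_tu^r+u^r\cdot\nabla u^r=a^r-\dv\Sigma .
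\end{equation}
The tensor $\Sigma$ does not change when a constant is subtracted from $u$. To estimate its derivatives at $x$, subtract $u(t,x)$ and use that $u(t)$ is bounded in $C^{3/4}$. This gives $|\nabla^k\Sigma|\leq Cr^{3/2-k}$ for $k=1,2$. Thus $|\dv\Sigma|\leq Cr^{1/2}$ and, by interpolation, $\|\dv\Sigma\|_{C^{1/2}}\leq C$. This proves i). Statement ii) follows from \eqref{loglip} and
\begin{equation*}
(\partial_t+u\cdot\nabla)(u-u^r)=a-a^r+\dv\Sigma-(u-u^r)\cdot\nabla u^r .
\end{equation*}
Finally, \eqref{Reynolds} gives $|\partial_tu^r|\leq CL_r$, hence $|u(t,x)-u(s,x)|\leq CL_r(r+|t-s|)$. Taking $r=|t-s|$ when $|t-s|\leq1$ yields iii).
\end{proof}

\subsection{Weighted distance between trajectories}

\begin{Lemma}\label{Lemma:flow}
Let $u$ be continuous and divergence-free, with $|u|,|\curl u|\leq A$ on $[0,T]$. For every $0<\alpha<1$ and $s,t\in[0,T]$,
\begin{equation}\label{Holderflow}
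|Z_{t,s}(z)-Z_{t,s}(z')|\leq K\bigl(|z-z'|^\alpha+|z-z'|\bigr).
\end{equation}
If $R\leq A$, the solution of \eqref{Vlasov} and its drag force satisfy
\begin{equation}\label{Holderforce}
\|f(t)\|_{C^{1/2}}+\|F(t)\|_{C^{1/2}}\leq K\kappa .
\end{equation}
\end{Lemma}
\begin{proof}
By subdividing the segment from $z$ to $z'$, it suffices to treat $0<r:=|z-z'|\leq1$. As in \cite{Lazarovici,LP}, we compare the two trajectories by means of
\begin{equation*}
D=\sqrt{L_r}\,\bigl(|X-X'|+r\bigr)+|V-V'|.
\end{equation*}
Equations \eqref{chareq} and \eqref{loglip} give $|\dot D|\leq C\sqrt{L_r}\,D$. Therefore
\begin{equation*}
D(t)\leq3\sqrt{L_r}\;r\,e^{CT\sqrt{L_r}}.
\end{equation*}
Since $CT\sqrt{L_r}\leq\frac{1-\alpha}{2}L_r+\frac{C^2T^2}{1-\alpha}$, we obtain \eqref{Holderflow}. The bound \eqref{Holderforce} follows from \eqref{transport}, because $f$ is supported in $\{|v|\leq A\}$.
\end{proof}

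\subsection{The derivative of the flow}

In this subsection, $u$ is regular and $A$-admissible. We fix a solution $(X,V)$ of \eqref{chareq} on an interval $[0,t]\subset[0,T]$, with $|V|\leq A$. Its slip velocity is
\begin{equation*}
w(s)=V(s)-u\bigl(s,X(s)\bigr).
\end{equation*}
By Lemma \ref{Lemma:admissible} iii), $w$ is bounded in $C^{3/4}$. We can thus fix $c_0=c_0(A)\in(0,1]$ such that, for all $0<\eta\leq1$,
\begin{equation}\label{slowslip}
|s-s'|\leq c_0\eta^2\quad\Longrightarrow\quad|w(s)-w(s')|\leq\eta/2 .
\end{equation}

We shall use Young's inequality for Stieltjes integrals \cite{Young}. Denote by $[\,\cdot\,]_\gamma$ the H\"older seminorm on $[s_1,s_2]$. If $\gamma+\gamma'>1$, then
\begin{equation}\label{Young}
\Bigl|\int_{s_1}^{s_2}\Phi\,\dd U-\Phi(s_1)\bigl(U(s_2)-U(s_1)\bigr)\Bigr|\leq C[\Phi]_\gamma[U]_{\gamma'}(s_2-s_1)^{\gamma+\gamma'}.
\end{equation}

\begin{Lemma}\label{Lemma:window}
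Let $0<\eta\leq1$ and $|w(s_0)|\geq\eta$. For every interval $J\subset[s_0,s_0+c_0\eta^2]\cap[0,t]$,
\begin{equation}\label{window}
\Bigl|\int_J\nabla u\bigl(s,X(s)\bigr)\,\dd s\Bigr|\leq C\eta^2L_\eta .
\end{equation}
\end{Lemma}
\begin{proof}
Let $r=\eta^{16}$. By \eqref{loglip}, the contribution of $\nabla u^r$ satisfies \eqref{window}. It remains to treat $\tilde u=u-u^r$. Put $U(s)=\tilde u(s,X(s))$. With all fields evaluated at $(s,X(s))$, the chain rule gives
\begin{equation*}
\dot U=g+(\nabla\tilde u)\,w,\qquad g=(\partial_t+u\cdot\nabla)\tilde u,
\end{equation*}
and $|g|\leq Cr^{1/2}$ by Lemma \ref{Lemma:admissible} ii).

A symmetric trace-free $2\times2$ matrix $S$ can be recovered from its value on one vector $w\neq0$:
\begin{equation*}
S=\mathcal L(w)[Sw],\qquad\mathcal L(w)[y]:=\frac{y\otimes w+w\otimes y-(y\cdot w)\,\mathrm{Id}}{|w|^2}.
\end{equation*}
By rotation and scaling it is enough to check this for $w=(1,0)$, where it is immediate. The matrix $\nabla\tilde u$ is trace-free, and its antisymmetric part is bounded because $|\curl\tilde u|\leq2A$. Since $|\mathcal L(w)|\leq C/|w|$, it follows that
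\begin{equation}\label{divcurl}
\bigl|\nabla\tilde u-\mathcal L(w)[\dot U-g]\bigr|\leq C .
\end{equation}

By \eqref{slowslip}, the values of $w$ on $J$ lie in a disc on which $|w|\geq\eta/2$. Hence $|\mathcal L(w)|\leq C\eta^{-1}$ and $[\mathcal L(w)]_{3/4}\leq C\eta^{-2}$ on $J$. Moreover, $|U|\leq Cr^{3/4}$ and $[U]_{3/4}\leq C$, so that $[U]_{1/2}\leq Cr^{1/4}$ by interpolation. Integrating \eqref{divcurl} and using \eqref{Young}, we find
\begin{equation*}
\Bigl|\int_J\nabla\tilde u\,\dd s\Bigr|\leq C\Bigl(|J|+|J|\frac{r^{1/2}}{\eta}+\frac{r^{3/4}}{\eta}+\frac{r^{1/4}}{\eta^2}\Bigr)\leq C\eta^2. \qedhere
\end{equation*}
\end{proof}

\begin{Lemma}\label{Lemma:derivative}
At the point $z=(X(t),V(t))$, the backward flow satisfies
\begin{equation}\label{derivative}
|\nabla Z_{0,t}(z)|^2\leq K\Bigl(1+\frac1T\int_0^t|w(s)|^{-1/40}\,\dd s\Bigr).
\end{equation}
\end{Lemma}
\begin{proof}
Since $u$ is regular, we can pick $\eta_*\in(0,1]$ with $L_{\eta_*}\geq\|\nabla u\|_\infty$. No constant below depends on $\eta_*$. Starting from $s_0=0$, define
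\begin{equation*}
\eta_j=\min\bigl\{1,\max\{|w(s_j)|,\eta_*\}\bigr\},\qquad s_{j+1}=s_j+c_0\eta_j^2,
\end{equation*}
and stop as soon as $s_{j+1}\geq t$. This happens after finitely many steps. On subintervals of $I_j=[s_j,s_{j+1}]\cap[0,t]$, the bound \eqref{window} holds with $\eta=\eta_j$. Indeed, it follows from Lemma \ref{Lemma:window} if $|w(s_j)|\geq\eta_*$, and from the choice of $\eta_*$ otherwise. If $\eta_j<1$, then $|w|\leq\frac32\eta_j$ on $I_j$ by \eqref{slowslip}. In every case, therefore,
\begin{equation*}
L_{\eta_j}\leq C\bigl(1+\log_+(1/|w(s)|)\bigr),\qquad s\in I_j .
\end{equation*}

On each $I_j$ except the last, let $E(s)$ be the average of $\nabla u(\cdot,X(\cdot))$ over $I_j$. On the last interval let $E=0$. Put $B(s)=\int_0^s(\nabla u(s',X(s'))-E(s'))\,\dd s'$. Then $B$ vanishes at the left endpoint of each $I_j$, and \eqref{window} gives
\begin{equation}\label{splitting}
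\nabla u\bigl(s,X(s)\bigr)=\dot B+E,\qquad|B|\leq C,\qquad|E|\leq C\Bigl(1+\log_+\frac1{|w|}\Bigr).
\end{equation}

Now let $(\xi,\zeta)$ solve the linearized equations $\dot\xi=\zeta$, $\dot\zeta=(\nabla u)\xi-\zeta$. In the variable $\tilde\zeta=\zeta-B\xi$ they become
\begin{equation*}
\dot\xi=\tilde\zeta+B\xi,\qquad\frac{\dd}{\dd s}\tilde\zeta=E\xi-(\mathrm{Id}+B)(\tilde\zeta+B\xi),
\end{equation*}
and $\dot B$ has disappeared. For any $\lambda\geq1$, the weighted norm $D=\lambda|\xi|+|\tilde\zeta|$ satisfies $|\dot D|\leq(C\lambda+|E|/\lambda)D$. Gronwall's lemma, applied backward from time $t$, yields
\begin{equation*}
|\nabla Z_{0,t}(z)|^2\leq C\lambda^2\exp\Bigl(C\lambda T+\frac{C_1}{\lambda}\int_0^t\log_+\frac1{|w(s)|}\,\dd s\Bigr)
\end{equation*}
with $C_1=C_1(A)$. Choose $\lambda=1+40\,C_1T$, so that $C_1/\lambda\leq1/(40T)$. Extend the integrand by zero to $[0,T]$ and apply Jensen's inequality for the measure $\dd s/T$. This gives \eqref{derivative}.
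\end{proof}

\subsection{The trace estimate}

We have to integrate the right hand side of \eqref{derivative} over the particles that meet a path. The first step is to bound the time that a single particle can spend near the path.

\begin{Lemma}\label{Lemma:occupation}
Let $Y$ be an $A$-path with drift $b$. Let $X$ be a deterministic curve on a subinterval of $[0,T]$, with $|\dot X|,|\ddot X|\leq2A$. For $0<r,\theta\leq1$, the set
\begin{equation*}
\mathcal T=\bigl\{t:\ \dist(X(t),Y(t))\leq r,\ \ |\dot X(t)-b(t,Y(t))|\geq\theta\bigr\}
\end{equation*}
satisfies $\IE|\mathcal T|\leq C(1+T)^2\,r^{1/4}\theta^{-3}$.
\end{Lemma}
\begin{proof}
We lift both curves to $\IR^2$. Suppose first that $\nu\geq r^{1/2}$. Choose a $2\pi$-periodic $C^2$ function $\phi$ such that $|\phi|+|\phi'|\leq Cr$ and $\phi''\geq\mathbf 1_{[-r,r]+2\pi\IZ}-Cr$. Apply It\^o's formula, in reversed time, to $\phi$ of the first component of $X-Y$. The drift is bounded, so $\nu\,\IE\int\phi''\,\dd t\leq Cr(1+T)$. Hence $\IE|\mathcal T|\leq C(1+T)r^{1/2}$.

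Now let $\nu<r^{1/2}$, and put
\begin{equation*}
q(t)=X(t)-Y(t)+\sqrt{2\nu}\,W(T-t),\qquad r'=r+\sqrt{2\nu}\,\sup_{[0,T]}|W| .
\end{equation*}
Then $\IE\,r'\leq C(1+T)r^{1/4}$, and $q(t)$ is within distance $r'$ of $(2\pi\IZ)^2$ for $t\in\mathcal T$. The curve $q$ is $C^1$, with $\dot q=\dot X-b(t,Y)$ and
\begin{equation*}
|\dot q(t)-\dot q(t')|\leq C\bigl(|t-t'|+r'\bigr)^{1/2}.
\end{equation*}
It suffices to show that $|\mathcal T|\leq C(1+T)\,r'\theta^{-3}$ for every realization. Let $c$ be small. If $r'\geq c\theta^2$, the claim follows from $|\mathcal T|\leq T$. Otherwise, divide time into intervals of length at most $c\theta^2$. On an interval that meets $\mathcal T$, the derivative $\dot q$ varies by at most $\theta/2$. The component of $q$ in some fixed direction thus increases at a rate at least $\theta/2$. Also, $q$ comes within distance $r'$ of only one lattice point during this interval. Each interval therefore contributes at most $4r'/\theta$, and $1+T/(c\theta^2)$ intervals suffice.
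\end{proof}

For $s\leq t$, let $w(s;t,v)$ denote the slip velocity at time $s$ of the trajectory that passes through $(Y(t),v)$ at time $t$.

\begin{Lemma}\label{Lemma:sublevel}
Let $u$ be $A$-admissible and $Y$ an $A$-path. For $s\in[0,T]$ and $0<\eta\leq1$, the set
\begin{equation*}
\mathcal S=\bigl\{(t,v):\ s\leq t\leq T,\ |v|\leq A,\ |w(s;t,v)|\leq\eta\bigr\}
\end{equation*}
satisfies $\IE|\mathcal S|\leq K\eta^{1/20}$.
\end{Lemma}
\begin{proof}
Take an $\eta$-net $(x_j)$ of $\IT^2$ with at most $C\eta^{-2}$ points. Let $(X_j,V_j)$ be the solution of \eqref{chareq} on $[s,T]$ that starts from $z_j=(x_j,u(s,x_j))$. It satisfies $|V_j|\leq A$ and $|\dot V_j|\leq2A$.

Let $(t,v)\in\mathcal S$. By \eqref{loglip}, the point $Z_{s,t}(Y(t),v)$ is within distance $C\eta L_\eta$ of some $z_j$. Lemma \ref{Lemma:flow}, with $\alpha>17/18$, then gives
\begin{equation*}
\dist\bigl(Y(t),X_j(t)\bigr)+|v-V_j(t)|\leq r:=K\eta^{17/18}.
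\end{equation*}
If $r>1$, the assertion follows from $|\mathcal S|\leq\pi A^2T$ after enlarging $K$. So let $r\leq1$, and put $\theta=\eta^{1/40}$.

If $|V_j(t)-b(t,Y(t))|<\theta$, then $v$ lies in the disc of radius $\theta+r$ around $b(t,Y(t))$. This disc does not depend on $j$. Otherwise, $t$ belongs to the set $\mathcal T$ of Lemma \ref{Lemma:occupation} for the curve $X_j$, and $v$ lies in the disc of radius $r$ around $V_j(t)$. Summing over $j$, we get
\begin{equation*}
\IE|\mathcal S|\leq\pi T(\theta+r)^2+C(1+T)^2\,\eta^{-2}\,r^{9/4}\,\theta^{-3}.
\end{equation*}
Since $\eta^{-2}r^{9/4}\leq K\eta^{1/8}$, both terms are at most $K\eta^{1/20}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{Prop:trace}}]
The gradient of $f(t)$ vanishes outside the support of $f(t)$, and trajectories in the support satisfy $|V|\leq A$. Hence \eqref{transport} and Lemma \ref{Lemma:derivative} give
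\begin{equation*}
\bigl|\nabla_{x,v}f(t,Y(t),v)\bigr|^2\leq K\kappa^2\,\mathbf 1_{|v|\leq A}\Bigl(1+\frac1T\int_0^t|w(s;t,v)|^{-1/40}\,\dd s\Bigr).
\end{equation*}
Summing the bound of Lemma \ref{Lemma:sublevel} over dyadic values of $\eta$, we find for every $s$
\begin{equation*}
\IE\int_s^T\!\!\int_{|v|\leq A}|w(s;t,v)|^{-1/40}\,\dd v\,\dd t\leq K .
\end{equation*}
Fubini's theorem now yields \eqref{trace}.
\end{proof}

\subsection{Stability and uniqueness}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm:main}, part 2}]
In this proof, constants may depend on the quantities listed in the statement. We use only that $(u,f)$ is a Yudovich solution on $[0,T]$ with Lipschitz datum $f_0$. Put $U=\bar u-u$ and $g=\bar f-f$. Then
\begin{equation*}
(\partial_t+u\cdot\nabla)U=H:=\bar F-F-U\cdot\nabla\bar u-\nabla(\bar P-P).
\end{equation*}
Since $\dv(u\cdot\nabla U)=\dv(U\cdot\nabla u)$, the pressure term equals
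\begin{equation*}
\nabla(\bar P-P)=(\mathrm{Id}-\Pi)\bigl(\bar F-F-U\cdot\nabla(u+\bar u)\bigr).
\end{equation*}
Moreover, $\bar F-F=\int(v-\bar u)g\,\dd v-\rho U$. As $U$ is bounded, H\"older's inequality and Lemma \ref{Lemma:field} give
\begin{equation}\label{Hbound}
\|H\|_2\leq C\bigl(p\,\|U\|_2^{1-2/p}+\|g\|_2\bigr),\qquad p\geq4 .
\end{equation}

For $\delta'>\delta$ define
\begin{equation*}
Q(t)=\delta'+\int_0^t\|H(s)\|_2\,\dd s .
\end{equation*}
Let $Y_t$ be the flow of $u$, which preserves Lebesgue measure. The function $U$ is continuous and belongs to $H^1((0,T)\times\IT^2)$. By mollification, we thus have $U(t,Y_t(y))=U(0,y)+\int_0^tH(s,Y_s(y))\,\dd s$ for almost every $y$ and all $t$. Minkowski's inequality gives
\begin{equation}\label{maximal}
\|U(t)\|_2^2\leq\int\sup_{s\leq t}\bigl|U(s,Y_s(y))\bigr|^2\,\dd y\leq Q(t)^2 .
\end{equation}

By \eqref{Holderforce} and \eqref{acceleration}, the field $u$ is $C$-admissible. By Lemma \ref{Lemma:admissible}, so are the regular fields $u^r$, and every curve $t\mapsto Y_t(y)$ is a $C$-path with $\nu=0$. Let $f_r$ solve \eqref{Vlasov} with the field $u^r$ and a mollified datum. For any continuous function $\Psi(t,x)$, the change of variables $x=Y_s(y)$ and Proposition \ref{Prop:trace} give
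\begin{equation}\label{weighted}
\int_0^t\!\!\iint|\Psi|^2|\nabla_{x,v}f_r|^2\,\dd x\,\dd v\,\dd s\leq C\int\sup_{s\leq t}\bigl|\Psi(s,Y_s(y))\bigr|^2\,\dd y .
\end{equation}
As $r\to0$, the characteristics converge, and $f_r\to f$ uniformly. The choice $\Psi=1$ shows that $\nabla_{x,v}f_r\rightharpoonup\nabla_{x,v}f$ in $L^2$. By lower semicontinuity, \eqref{weighted} also holds for $f$.

The difference $g$ solves
\begin{equation*}
\partial_tg+v\cdot\nabla_xg+\dv_v\bigl((\bar u-v)g\bigr)=-U\cdot\nabla_vf .
\end{equation*}
The vector field is locally in $W^{1,2}$ and has divergence $-2$, so the usual $L^2$ estimate is valid \cite{DL}. Using \eqref{weighted} with $\Psi=|U|$, and then \eqref{maximal}, we obtain
\begin{equation}\label{gbound}
\|g(t)\|_2\leq e^t\Bigl(\delta+\int_0^t\|U\cdot\nabla_vf\|_2\,\dd s\Bigr)\leq C\,Q(t).
\end{equation}

As long as $Q\leq e^{-4}$, we insert \eqref{maximal} and \eqref{gbound} into \eqref{Hbound} and take $p=\log(1/Q)$. This gives $\dot Q\leq CQ\log(1/Q)$, hence $Q(t)\leq(\delta')^{\exp(-Ct)}$ until the right hand side reaches $e^{-4}$. From that time on, \eqref{stability} with $\delta'$ in place of $\delta$ holds because its left hand side is bounded. Letting $\delta'\downarrow\delta$ completes the proof. The case $\delta=0$ is uniqueness.
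\end{proof}

\subsection{Existence and continuation}\label{Sec:existence}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm:main}, part 1}]
Consider the regularized system of Section \ref{Sec:reg} with $\nu=0$. Fix $T>t_0$ and put
\begin{equation*}
M=1+\sup_{t\leq t_0}\cN(u(t)).
\end{equation*}
Mollification does not increase $\cN$. Suppose that $\cN(u_\varepsilon)\leq M$ on $[0,t]$ for some $t\in(t_0,T]$. Lemma \ref{Lemma:flow} gives
\begin{equation}\label{Phi}
\|F_\varepsilon(s)\|_{C^{1/2}}\leq C_0\,\kappa\,e^{C_0T^2},\qquad s\leq t,
\end{equation}
with $C_0=C_0(M,R)$, and the same bound holds for $F$ on $[0,t_0]$. We apply \eqref{acceleration} on $[t_0,t]$, and \eqref{acceleration} together with Lemma \ref{Lemma:admissible} i) on $[0,t_0]$. It follows that $u_\varepsilon$ is $A$-admissible on $[0,t]$. Here $A\geq R+1$ depends only on $M$, $R$ and an upper bound for the right hand side of \eqref{Phi}.

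Let $Y$ be the trajectory of $u_\varepsilon$ with $Y(t)=x$. The curl of \eqref{regularized} gives
\begin{equation}\label{Duhamel}
\omega_\varepsilon(t,x)=\omega_\varepsilon(t_0,Y(t_0))+\int\!\varphi_\varepsilon(y)\!\int_{t_0}^t\curl F_\varepsilon\bigl(s-\varepsilon,Y(s)-y\bigr)\,\dd s\,\dd y .
\end{equation}
The shifted curve $s\mapsto Y(s+\varepsilon)-y$ has the drift $b(s,x')=u_\varepsilon(s+\varepsilon,x'+y)$. By Lemma \ref{Lemma:admissible} iii), it is a $C$-path on $[0,t-\varepsilon]$. From the formula for $\curl F$ in \eqref{vorticity}, we have
\begin{equation*}
|\curl F_\varepsilon|\leq C\Bigl(\int|\nabla_xf_\varepsilon|^2\,\dd v\Bigr)^{1/2}+K\kappa .
\end{equation*}
We estimate \eqref{Duhamel} by the Cauchy-Schwarz inequality and Proposition \ref{Prop:trace}. The change of $\int u_\varepsilon\,\dd x$ is controlled by \eqref{Phi}. Altogether,
\begin{equation}\label{bootstrap}
\cN(u_\varepsilon(t))\leq M-1+C_2\,\kappa\,e^{C_2T^2}\sqrt{t-t_0},\qquad C_2=C_2(A).
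\end{equation}
Assume now that
\begin{equation}\label{condition}
C_2\,\kappa\,e^{C_2T^2}\sqrt{T-t_0}\leq\tfrac12 .
\end{equation}
By continuity in time, \eqref{bootstrap} then implies $\cN(u_\varepsilon)\leq M$ on all of $[0,T]$, for every $\varepsilon$.

The functions $u_\varepsilon(t)$ and $f_\varepsilon(t)$ are bounded in $C^{1/2}$, the velocity supports are bounded, and the time derivatives are bounded in $H^{-2}$. By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly. The forces in \eqref{regularized} then converge boundedly and pointwise for $t>0$. The limit is a Yudovich solution on $[0,T]$ that extends the given one.

Condition \eqref{condition} holds when $T-t_0$ is small, in terms of $M$, $R$, $\kappa$ and an upper bound for $t_0$. For $t_0=0$ this gives local existence. Together with uniqueness, it gives a maximal solution. Suppose that $T^*<\infty$ and that $\omega$ is bounded on $[0,T^*)$. Then $\cN(u)$ is bounded as well, so the solution can be continued from every $t_0<T^*$ for a time independent of $t_0$. This contradicts maximality.
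\end{proof}

\subsection{Vanishing viscosity}\label{Sec:viscous}

Viscosity adds the term $\nu\Delta u$ to the acceleration. We show that this term is bounded in $C^{1/2}$ after a short initial layer. The tool is the interior Schauder estimate of Brandt \cite{Brandt}, which requires no H\"older continuity in time. If $h$ solves $\partial_sh-\Delta h+\beta\cdot\nabla h=k$ in $(-1,0]\times B_2$, then
\begin{equation}\label{Schauder}
\|\nabla^2h(0)\|_{C^{1/2}(B_1)}\leq C\Bigl(\sup|h|+\sup_s\|k(s)\|_{C^{1/2}(B_2)}\Bigr),
\end{equation}
where $C$ depends only on $\sup_s\|\beta(s)\|_{C^{1/2}(B_2)}$.

\begin{Lemma}\label{Lemma:viscous}
Let $0<\nu\leq1$ and $t_\nu=\nu^{1/7}$. Let $u$ be regular and divergence-free on $[0,T]$, with $|u|,|\curl u|\leq A$. Assume that $a_0=\partial_tu+u\cdot\nabla u-\nu\Delta u$ satisfies $\|a_0(t)\|_{C^{1/2}}\leq A$. Then $u$ is $C$-admissible on $[t_\nu,T]$, and
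\begin{equation}\label{layer}
\int_0^{\min\{t_\nu,T\}}\|\nabla u(t)\|_\infty\,\dd t\leq C .
\end{equation}
\end{Lemma}
\begin{proof}
Fix $t>0$, and put $\tau=\min\{t,t_\nu\}$ and $\ell=\sqrt{\nu\tau}$. Then $\tau\leq\ell^{1/4}\leq1$. For a trajectory $Y$ of $u$, define
\begin{equation*}
h(s,y)=u\bigl(t+\tau s,\,Y(t+\tau s)+\ell y\bigr)-\int_t^{t+\tau s}a_0\bigl(t',Y(t')\bigr)\,\dd t' .
\end{equation*}
This function solves the parabolic equation above, with
\begin{equation*}
\beta=\frac\tau\ell\,(u-\dot Y),\qquad k=\tau\bigl(a_0-a_0(\cdot,Y)\bigr).
\end{equation*}
Since $u$ is bounded in $C^{3/4}$ at each time, we have, on $B_2$,
\begin{equation*}
\|\beta(s)\|_{C^{1/2}}\leq C\tau\ell^{-1/4}\leq C,\qquad\|k(s)\|_{C^{1/2}}\leq C\tau\ell^{1/2}\leq C\ell^{3/4}.
\end{equation*}
The oscillation of $h(s,\cdot)$ on $B_2$ is also at most $C\ell^{3/4}$. Testing the equation with $\varphi$ and using $\dv\beta=0$, we get $|\frac{\dd}{\dd s}\int\varphi h\,\dd y|\leq C\ell^{3/4}$. After subtracting a constant, therefore, $|h|\leq C\ell^{3/4}$ on the whole cylinder.

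We apply \eqref{Schauder} and scale back. As $Y(t)$ is an arbitrary point, this gives
\begin{equation*}
\nu\,\|\nabla^2u(t)\|_{C^{1/2}}\leq C\tau^{-1}\ell^{1/4}=C\nu^{1/8}\tau^{-7/8}.
\end{equation*}
For $t\geq t_\nu$ the right hand side equals $C$, which is the first claim. For $t\leq t_\nu$, we use \eqref{loglip} with $r=\nu t$ and find
\begin{equation*}
\|\nabla u(t)\|_\infty\leq CL_r+r\|\nabla^2u(t)\|_\infty\leq C\bigl(1+\log(1/\nu t)\bigr).
\end{equation*}
The integral of this bound over $[0,\nu^{1/7}]$ is bounded uniformly in $\nu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm:viscous}}]
We repeat the argument of Section \ref{Sec:existence} with $t_0=0$ and $0<\nu\leq1$. Suppose that $\cN(u_\varepsilon)\leq M$ on $[0,t]$. The bound \eqref{Phi} is unchanged, and \eqref{acceleration} shows that Lemma \ref{Lemma:viscous} applies to $u_\varepsilon$. By \eqref{layer}, the particle flow is uniformly Lipschitz up to time $\min\{t_\nu,t\}$. Hence $|\nabla_{x,v}f_\varepsilon|\leq C\kappa$ up to that time. If $t>t_\nu$, the field $u_\varepsilon$ is $C$-admissible on $[t_\nu,t]$, and Proposition \ref{Prop:trace} applies there with the datum $f_\varepsilon(t_\nu)$.

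By the Feynman-Kac formula, \eqref{Duhamel} holds with an expectation on the right hand side, where now
\begin{equation*}
Y(s)=x-\int_s^tu_\varepsilon\bigl(s',Y(s')\bigr)\,\dd s'+\sqrt{2\nu}\;W(t-s).
\end{equation*}
The shifted curves are $C$-paths on $[t_\nu,t-\varepsilon]$. We use the pointwise gradient bound before time $t_\nu$ and the trace estimate after it. This gives \eqref{bootstrap} again, with a constant $C_2$ that does not depend on $\nu$ or $\varepsilon$.

Let $T_0$ be a value of $T$ for which \eqref{condition} holds with $t_0=0$, for all $0\leq\nu\leq1$. Then $T^*>T_0$ by Section \ref{Sec:existence}. If the right hand side of \eqref{Phi} is at most $1$, the constant $C_2$ depends only on $M$ and $R$. Both this requirement and \eqref{condition} are met by $T_0=c\sqrt{\log(1/\kappa)}$ when $c$ and $\kappa$ are small. This proves 1).

Letting $\varepsilon\to0$ at fixed $\nu$, the compactness argument of Section \ref{Sec:existence} gives 2). The bounds used in that argument are uniform in $\nu$, so the family $(u_\nu,f_\nu)$ is relatively compact for uniform convergence. Every limit point as $\nu\to0$ is a Yudovich solution with data $(u_0,f_0)$. By uniqueness it equals $(u,f)$, which proves 3).
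\end{proof}

\subsection{Necessity of the Lipschitz norm}

The counterexample consists of particles that arrive at the origin from all directions and pass it preferentially on the same side. They spin up a small disc of fluid.

\begin{proof}[\textbf{Proof of Theorem \ref{Thm:Holder}}]
Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $h>0$ put
\begin{equation*}
L=\log(1/h),\qquad m=hL^6,\qquad T=L^{-5},
\end{equation*}
and
\begin{equation*}
f_0(x,v)=m\,\chi(|x|)\,\chi(|v|)\Bigl(1+\tanh\frac{x\wedge v}{h}\Bigr).
\end{equation*}
Then $\kappa\leq CL^6$, while $\|f_0\|_{C^\alpha}\leq Cmh^{-\alpha}\to0$ as $h\to0$. Suppose that $\|\omega(t)\|_\infty\leq A$ for all $t\leq T$ with $t<T^*$. By Theorem \ref{Thm:main}, we then have $T^*>T$, and $\cN(u)\leq C$ on $[0,T]$. We derive a contradiction for small $h$.

We first show that the fluid hardly moves. By \eqref{transport}, $|F|\leq Cm$. The projector $\Pi$ has norm at most $Cp$ on $L^p$, so \eqref{pressure} and Lemma \ref{Lemma:field} give, for $p=L$,
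\begin{equation*}
\|a\|_p\leq C\bigl(L^2\|u\|_\infty+Lm\bigr).
\end{equation*}
By \eqref{acceleration} and \eqref{Holderforce}, we also have $\|a\|_{C^{1/2}}\leq CL^6$. With $r=h^2$, it follows that
\begin{equation*}
\|a\|_\infty\leq Cr^{-2/p}\|a\|_p+Cr^{1/2}L^6\leq C\bigl(L^2\|u\|_\infty+Lm\bigr).
\end{equation*}
Since $\|u(t)\|_\infty\leq\int_0^t\|a\|_\infty\,\dd s$, Gronwall's lemma yields
\begin{equation}\label{smallu}
\|u(t)\|_\infty\leq CTLm=ChL^2,\qquad t\leq T .
\end{equation}

Next, consider a particle that is at $(x,v)$ at time $t\leq T$, with $|x|\leq h$ and $|v|\leq C$. On $[0,t]$ its trajectory satisfies $|X|\leq CT$, $|V-v|\leq CT$ and
\begin{equation*}
\frac{\dd}{\dd s}\bigl(e^sX\wedge V\bigr)=e^sX\wedge u(s,X).
\end{equation*}
By \eqref{smallu}, we get $X(0)\wedge V(0)=x\wedge v+o(h)$. Thus \eqref{transport} gives, uniformly for $|x|\leq h$ and $t\leq T$,
\begin{equation}\label{nearorigin}
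f(t,x,v)=m\Bigl[\chi(|v|)\Bigl(1+\tanh\frac{x\wedge v}{h}\Bigr)+o(1)\Bigr].
\end{equation}

Finally, we test \eqref{Euler} with the divergence-free field $\psi(x)=\chi(|x|/h)\,x^\perp/h$, where $x^\perp=(-x_2,x_1)$. By \eqref{smallu} and \eqref{nearorigin},
\begin{equation*}
\int F\cdot\psi\,\dd x=mh^2\bigl(c_1+o(1)\bigr),
\end{equation*}
where
\begin{equation*}
c_1=\iint\chi(|y|)\,\chi(|v|)\,(y\wedge v)\tanh(y\wedge v)\,\dd y\,\dd v>0 .
\end{equation*}
The nonlinear term satisfies $|\int u\otimes u:\nabla\psi\,\dd x|\leq Ch\|u\|_\infty^2\leq Ch^3L^4=o(mh^2)$. For small $h$, therefore,
\begin{equation*}
\int u(T)\cdot\psi\,\dd x\geq\tfrac12c_1Tmh^2=\tfrac12c_1h^3L .
\end{equation*}
On the other hand, $\psi=\nabla^\perp\Psi$ for a function $\Psi$ supported in $\{|x|\leq h\}$ with $|\Psi|\leq h$. Integration by parts gives $|\int u(T)\cdot\psi\,\dd x|\leq\pi Ah^3$. The two bounds are incompatible once $L$ is large.
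\end{proof}

\end{document}
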